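\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,longtable}
\newcommand\g{{\mathfrak g}}
\newcommand\m{{\mathfrak m}}
\newcommand\n{{\mathfrak n}}
\newcommand\q{{\mathfrak q}}
\newcommand\s{{\mathfrak s}}
\newcommand\fl{{\mathfrak l}}
\newcommand\ft{{\mathfrak t}}
\newcommand\fu{{\mathfrak u}}
\newcommand\X{{\mathfrak X}}
\newcommand\K{{\mathbb K}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\CC{{\mathcal C}}
\newcommand\OO{{\mathcal O}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Supp{\operatorname{Supp}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Rad{\operatorname{R}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\numberwithin{equation}{section}
\title{A short proof of the Knop conjecture}
\author{Claude}
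\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short proof of Losev's theorem, conjectured by Knop, that
the weight monoid determines a smooth affine spherical variety. On
the way we reprove Losev's uniqueness theorem for arbitrary affine
spherical varieties. No classification of spherical subgroups,
modules or roots is used, and neither is the uniqueness theorem for
spherical homogeneous spaces.
\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $\K$ of characteristic
zero, with a connected reductive group $G$, a Borel subgroup $B$ and
a maximal torus $T\subset B$.

A normal irreducible $G$-variety $X$ with a dense $B$-orbit is called
{\it spherical}. For affine $X$ the existence of such an orbit means
that $\K[X]$ is a sum of pairwise nonisomorphic simple modules
$V(\lambda)$, \cite{VK}. Their highest weights form the {\it weight
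monoid} $\X^+_{G,X}$. Whenever $V(\nu)$ occurs in the product
$V(\lambda)V(\mu)\subset\K[X]$, the weight $\lambda+\mu-\nu$ is
called a {\it tail} of $X$. The closed convex cone spanned by the
tails is the {\it tail cone}. The primitive elements of
$\Z\X^+_{G,X}$ on its extremal rays form the set $\Psi_{G,X}$ of
{\it spherical roots}.

Our aim is to give simple proofs of the two main results of Losev's
paper \cite{Lo1}.

\begin{Thm}\label{Thm:1}
Let $X_1,X_2$ be affine spherical $G$-varieties with
$\X^+_{G,X_1}=\X^+_{G,X_2}$ and $\Psi_{G,X_1}=\Psi_{G,X_2}$. Then
$X_1$ and $X_2$ are isomorphic as $G$-varieties.
\end{Thm}

\begin{Thm}\label{Thm:2}
Let $X_1,X_2$ be smooth affine spherical $G$-varieties with
$\X^+_{G,X_1}=\X^+_{G,X_2}$. Then $X_1$ and $X_2$ are isomorphic as
$G$-varieties.
\end{Thm}

Theorem \ref{Thm:2} is the Knop conjecture. It implies the Delzant
conjecture on multiplicity free Hamiltonian manifolds, see \cite{K3}.
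Camus settled it in type $A$, \cite{Camus}. Losev derives both
theorems from his uniqueness theorem for spherical homogeneous
spaces, \cite{Lo2}. To do so he recovers all $B$-stable divisors and
spherical roots, using the classifications of Kr\"amer, Wasserman and
Leahy. Avdeev and Cupit-Foutou, \cite{ACF}, found a second proof of
Theorem \ref{Thm:1}. They compute, type by type, a tangent space to
the moduli scheme of Alexeev and Brion, \cite{AB}; for monoids with
one generator this had been done by Jansou, \cite{Jansou}. We know of
no second proof of Theorem \ref{Thm:2}.

We take multiplication laws and the rigidity of smooth varieties from
\cite{AB}, and the passage from the tangent space to Theorem
\ref{Thm:1} from \cite{ACF}. Induction over Levi subgroups comes from
\cite{Lo1}. Three observations replace the case analysis.

Firstly, a tangent vector of given weight yields either an invariant
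symmetric form on a nilpotent Lie algebra or a homomorphism from a
cyclic module. In both cases it is determined by one number.
Secondly, two tangent weights can form an acute angle only if one of
them is a simple root. When this happens, all smooth varieties with
the given monoid fiber over the same flag variety, and induction
applies. Thirdly, a spherical root that escapes the induction is
acute with every noninvertible element of the monoid, and in the
absence of acute pairs this quickly leads to a contradiction. Only
one fact about a particular group is needed: the representations of
$G_2$ are orthogonal.

The paper is organized as follows. Sections \ref{S:notation} and
\ref{S:known} contain the notation and the standard results that we
quote. In Section \ref{S:laws} we state an auxiliary result, Theorem
\ref{Thm:aux}, and deduce Theorem \ref{Thm:1} from it. Theorem
\ref{Thm:aux} is proved in Section \ref{S:cocycles}. Section
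\ref{S:reductions} describes two reductions to Levi subgroups, and
Section \ref{S:smooth} contains the proof of Theorem \ref{Thm:2}.

\section{Notation and conventions}\label{S:notation}
Lie algebras of algebraic groups are denoted by the matching German
letters. We identify $\ft$ with $\ft^*$ by means of a nondegenerate
invariant symmetric form $(\cdot,\cdot)$ on $\g$ that is rational and
positive definite on the characters of $T$. All Levi subgroups below
contain $T$. The restriction of a coroot to $\X$ is often written
simply as the coroot.

\begin{longtable}{p{2.7cm} p{9.3cm}}
$\Pi$& the set of simple roots of $\g$.\\
$U,U^-$& the unipotent radicals of $B$ and of the opposite Borel
subgroup.\\
$\Rad_u(Q)$& the unipotent radical of a group $Q$.\\
$e_\beta,\ \beta^\vee,\ s_\beta$& a root vector, the coroot and the
reflection attached to a root $\beta$.\\
$\Supp(\gamma)$& the set of simple roots occurring in
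$\gamma\in\Z\Pi$.\\
$\X^+,\ \X$& the weight monoid under consideration and the lattice it
generates.\\
$\CC$& the cone in $\Hom(\X,\Q)$ dual to $\X^+$.\\
$f_\lambda$& a $B$-eigenvector of weight $\lambda$.\\
$\lambda^*$& the highest weight of $V(\lambda)^*$.\\
$G*_HV$& the vector bundle over $G/H$ associated with an $H$-module
$V$.\\
$X_1\cong^GX_2$& $X_1$ and $X_2$ are isomorphic $G$-varieties.
\end{longtable}

\section{Standard facts on spherical varieties}\label{S:known}
Here $X$ is an affine spherical $G$-variety with weight monoid
$\X^+$.

The weights of the $B$-eigenvectors in $\K(X)$ form the lattice $\X$.
These eigenvectors are precisely the rational functions with
$B$-stable divisor. There are finitely many $B$-stable prime divisors
$D\subset X$, called {\it $B$-divisors}. Define
$\varphi_D\in\Hom(\X,\Z)$ by
$\langle\varphi_D,\lambda\rangle=\operatorname{ord}_D(f_\lambda)$.
As $X$ is normal,
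\begin{equation}\label{eq:monoid}
\X^+=\{\lambda\in\X\mid\langle\varphi_D,\lambda\rangle\geqslant0
\text{ for all }D\}.
\end{equation}
Thus the vectors $\varphi_D$ generate the strictly convex cone $\CC$.
By an {\it edge} we mean a primitive element of $\Hom(\X,\Z)$ on an
extremal ray of $\CC$. A simple root $\alpha$ {\it moves} $D$ if $D$
is not stable under the minimal parabolic subgroup attached to
$\alpha$.

We quote four results. Each of them has a proof free of
classifications.

\begin{Prop}[\cite{Brion}; \cite{K2}, Theorem 7.4, with \cite{K1},
Lemma 5.1]\label{Prop:simplicial}
The tail cone is generated by $\Psi_{G,X}$, and this set is linearly
independent.
\end{Prop}

\begin{Prop}[\cite{Lu2}; \cite{K4}, Proposition 2.3]\label{Prop:colors}
Let $\alpha\in\Pi$ be nonorthogonal to $\X$. Then one of the
following holds.
\begin{enumerate}
\item $\alpha$ moves exactly one $B$-divisor $D$, and $\varphi_D$ is
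a positive multiple of $\alpha^\vee|_\X$.
\item $\alpha\in\X$, and $\alpha$ moves exactly two $B$-divisors
$D,D'$. They satisfy $\varphi_D+\varphi_{D'}=\alpha^\vee|_\X$ and
$\langle\varphi_D,\alpha\rangle=\langle\varphi_{D'},\alpha\rangle=1$.
\end{enumerate}
\end{Prop}

\begin{Prop}[\cite{BLV}; \cite{K2}, Theorem 2.3]\label{Prop:local}
Let $\mu\in\X^+$, let $Q$ be the stabilizer of the line $\K f_\mu$,
and let $G_\mu$ be its Levi subgroup. The open set $\{f_\mu\neq0\}$
contains a closed $G_\mu$-stable subvariety $X(\mu)$ such that the
action map $\Rad_u(Q)\times X(\mu)\to\{f_\mu\neq0\}$ is an
isomorphism.
\end{Prop}

\begin{Prop}[\cite{Lu1}; \cite{KvS}, Corollary 2.2]\label{Prop:slice}
Let $X$ be smooth and let $x$ lie in its unique closed orbit. Then
$H=G_x$ is reductive and $X\cong^GG*_H(T_xX/\g x)$.
\end{Prop}

\section{Multiplication laws}\label{S:laws}
Let $\X^+$ be the weight monoid of some affine spherical variety. Put
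$A=\bigoplus_{\lambda\in\X^+}V(\lambda)$ and fix highest vectors
$f_\lambda\in V(\lambda)$.

A {\it law} is a commutative, associative, $G$-equivariant
multiplication $m$ on $A$ with $m(f_\lambda,f_\mu)=f_{\lambda+\mu}$.
Every affine spherical variety $X$ with weight monoid $\X^+$ gives a
law: normalize the highest vectors of $\K[X]$ to be $1$ at a chosen
point of the open $B$-orbit.

Write $m=\sum_\gamma m_\gamma$, where $m_\gamma$ has {\it weight}
$\gamma$, that is, maps $V(\lambda)\otimes V(\mu)$ to
$V(\lambda+\mu-\gamma)$. The latter space is zero if
$\lambda+\mu-\gamma\notin\X^+$. The weights $\gamma$ with
$m_\gamma\neq0$ are the tails of $m$, and they lie in
$\X\cap\Z_{\geqslant0}\Pi$. The component $m_0$ is the Cartan
product, a law independent of $m$. Set
$(a\circ b)(f,g,h)=a(b(f,g),h)-a(f,b(g,h))$. Then associativity reads
\begin{equation}\label{eq:assoc}
\sum_{\gamma'+\gamma''=\gamma}m_{\gamma'}\circ m_{\gamma''}=0
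\quad\text{for all }\gamma.
\end{equation}

\begin{defi}
For nonzero $\gamma\in\X\cap\Z_{\geqslant0}\Pi$, let $Z_\gamma$ be
the space of symmetric $G$-equivariant maps $d:A\otimes A\to A$ of
weight $\gamma$ such that $m_0\circ d+d\circ m_0=0$. We call these
maps {\it cocycles}, and put $\Sigma=\{\gamma\mid Z_\gamma\neq0\}$.
\end{defi}

Let $\Sigma_m$ be the set of nonzero tails of $m$ that are not sums
of two nonzero tails. We write $\Sigma_X$ if $m$ comes from $X$.
Every tail is a sum of elements of $\Sigma_m$. By (\ref{eq:assoc}),
$m_\gamma\in Z_\gamma$ for $\gamma\in\Sigma_m$, so
$\Sigma_m\subset\Sigma$.

The set $\Sigma$ is, up to sign, the set of tangent weights listed in
\cite{ACF}. We need only the following properties, which will be
proved directly.

\begin{Thm}\label{Thm:aux}
The set $\Sigma$ is finite, and for any $\gamma\in\Sigma$ the
following assertions hold.
\begin{enumerate}
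\item $\dim Z_\gamma=1$.
\item $\gamma$ is not a nonnegative linear combination of other
elements of $\Sigma$.
\item If $\sigma\in\Sigma\setminus\{\gamma\}$ and
$(\gamma,\sigma)>0$, then exactly one of $\gamma,\sigma$ is a simple
root.
\item Let $\rho$ be an edge with $\langle\rho,\gamma\rangle>0$. Then
$\gamma\notin\Pi$ iff $\rho$ is a positive multiple of a simple
coroot.
\item If $\langle\alpha^\vee,\gamma\rangle<0$ for some
$\alpha\in\Supp(\gamma)$, then $\gamma$ is a root of a simple ideal
of $\g$ of type $G_2$.
\end{enumerate}
\end{Thm}

In the rest of this section we assume Theorem \ref{Thm:aux}. By
assertion 2, $\Sigma_X$ is the intersection of $\Sigma$ with the tail
cone of $X$, and it is a minimal generating set of this cone. So
$\Sigma_X$ is linearly independent, by Proposition
\ref{Prop:simplicial}.

\begin{Prop}\label{Prop:laws}
Let $m,m'$ be laws such that the sets $\Sigma_m,\Sigma_{m'}$ are
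equal and linearly independent. Then $(A,m)$ and $(A,m')$ are
isomorphic $G$-algebras.
\end{Prop}
\begin{proof}
By assertion 1 of Theorem \ref{Thm:aux} and linear independence,
there is a homomorphism $t:\X\to\K^\times$ with
$m'_\sigma=t(\sigma)m_\sigma$ for all $\sigma\in\Sigma_m$. Rescaling
each $V(\lambda)$ by $t(\lambda)$ transforms $m$ into
$\sum t(\gamma)m_\gamma$. So we may assume that $m'_\sigma=m_\sigma$
for all $\sigma\in\Sigma_m$.

Suppose $m\neq m'$, and take $\gamma$ of least height with
$m_\gamma\neq m'_\gamma$. By (\ref{eq:assoc}), $m_\gamma-m'_\gamma$
is a cocycle, so $\gamma\in\Sigma$. Being a tail of $m$ or $m'$, the
weight $\gamma$ is a sum of elements of $\Sigma_m$. Assertion 2 now
gives $\gamma\in\Sigma_m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:1}]
The two varieties have the same tail cone. Hence
$\Sigma_{X_1}=\Sigma_{X_2}$, and Proposition \ref{Prop:laws} applies.
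\end{proof}

The next statement is a form of the rigidity of smooth varieties,
compare with \cite{AB}, Corollary 2.9.

\begin{Cor}\label{Cor:rigid}
Let $X_1,X_2$ be affine spherical varieties with weight monoid
$\X^+$. If $X_1$ is smooth and $\Sigma_{X_1}\subset\Sigma_{X_2}$,
then $X_1\cong^GX_2$.
\end{Cor}
\begin{proof}
Choose a linear map $\ell:\X\to\Q$ equal to $0$ on $\Sigma_{X_1}$ and
to $1$ on $\Sigma_{X_2}\setminus\Sigma_{X_1}$. Let $m$ be a law of
$X_2$, and put $m^{j}=\sum_{\ell(\gamma)=j}m_\gamma$ for
$j=0,1,\ldots$ Then $m^0$ is a law with $\Sigma_{m^0}=\Sigma_{X_1}$.
So $(A,m^0)\cong\K[X_1]$, and it suffices to show that $m=m^0$.

Otherwise take the least $j>0$ with $m^j\neq0$. Then
$m^0+\varepsilon m^j$ is a first order deformation of the smooth
algebra $(A,m^0)$, and so it is trivial. This means that
$$m^j(f,g)=m^0(hf,g)+m^0(f,hg)-h\,m^0(f,g)$$
for a linear map $h:A\to A$. Applying the Reynolds operator to each
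$h|_{V(\lambda)}\in\Hom(V(\lambda),A)$, we make $h$ equivariant. Then
$h$ is scalar on each $V(\lambda)$. Therefore the right hand side
preserves the grading of $A$ by $\ell$, while the left hand side
lowers it by $j$. So $m^j=0$, a contradiction.
\end{proof}

\section{Weights of cocycles}\label{S:cocycles}
This section proves Theorem \ref{Thm:aux}. We first turn a cocycle
into a Lie algebra cocycle with values in a small module (Lemma
\ref{Lem:c}). Then we analyze the two possible positions of its
weight (Lemmas \ref{Lem:in} and \ref{Lem:out}) and compare them
(Lemma \ref{Lem:only}). The first step follows the description of the
tangent space in \cite{AB} and its use in \cite{Jansou}, \cite{ACF}.
The idea of looking at an edge positive on the weight is taken from
\cite{ACF}.

Fix $\gamma\in\Sigma$ and an edge $\rho$ with
$\langle\rho,\gamma\rangle>0$. Such an edge exists because $-\gamma$
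is not dominant. The face $F=\X^+\cap\ker\rho$ spans $\ker\rho$. Let
$L\subset M$ be the Levi subgroups whose roots are those orthogonal
to $\X^+$ and to $F$, respectively. Let $\Pi_\rho\subset\Pi$ be the
set of simple roots of $M$, and let $\Phi$ be the set of positive
roots of $M$ that are not roots of $L$. Thus a positive root $\beta$
lies in $\Phi$ iff $\beta^\vee|_\X\in\Z_{>0}\rho$. In particular,
$\gamma$ is dominant for $M$. If $\Phi$ is nonempty, it contains a
simple root. Put $\n^\pm=\bigoplus_{\beta\in\Phi}\K e_{\pm\beta}$.

Let $v=(v_\lambda)\in A^*=\prod V(\lambda)^*$, where $v_\lambda$ is
the lowest vector with $v_\lambda(f_\lambda)=1$. This is a point of
the horospherical variety $\Spec(A,m_0)$ of \cite{VP}. No nonzero
element of $A$ vanishes on $Gv$. Hence $Gv$ is open and dense, and
$v$ is a smooth point with tangent space $\g v$. The same holds for
the restriction of $v$ to the subalgebra
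$A_F=\bigoplus_{\lambda\in F}V(\lambda)$.

Let $\s\subset\s_F$ be the annihilators of $v$ and $v|_{A_F}$ in
$\g$. Explicitly, $\s=\fu^-+[\fl,\fl]+\X^\perp$ and
$\s_F=\fu^-+[\m,\m]+F^\perp$, the orthogonal complements being taken
in $\ft$. So
\begin{equation}\label{eq:quot}
\s_F/\s=\K\rho\oplus\n^+
\end{equation}
as an $L$-module, where $\K\rho\subset\ft/\X^\perp$ is trivial.

\begin{Lem}\label{Lem:c}
The space $Z_\gamma$ embeds into the space of linear maps
$c:\s\to\s_F/\s$ with the following properties:
\begin{itemize}
\item[(a)] $c([x,y])=x\cdot c(y)-y\cdot c(x)$;
\item[(b)] $c(\fl\cap\s)=0$, and $c(e_{-\beta})$ has weight
$\gamma-\beta$ for each positive root $\beta$;
\item[(c)] if $\Supp(\gamma)\subset\Pi_\rho$, then
$c(\s)\subset\n^+$.
\end{itemize}
Moreover, if $\Supp(\gamma)\subset\Pi_\rho$, then $\lambda-\gamma$ is
a weight of $V(\lambda)$ for every $\lambda\in\X^+\setminus F$.
\end{Lem}
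\begin{proof}
{\it Step 1.} Let $d\in Z_\gamma$. The smooth point $v$ lifts to a
point $v+\varepsilon w$ of the flat first order deformation
$m_0+\varepsilon d$. Here $w=(w_\lambda)\in A^*$ satisfies
\begin{equation}\label{eq:w}
v(d(f,g))=v(f)w(g)+w(f)v(g)-w(m_0(f,g)).
\end{equation}
The solutions of the corresponding homogeneous equation form the
tangent space $\g v$.

Each $\lambda\in\X$ is a character of $L$. Twist the action of $L$ on
$V(\lambda)\subset A$ by $-\lambda$. The twisted action preserves
$m_0$ and $v$, makes the map $\g\to A^*$, $y\mapsto yv$, equivariant,
and multiplies $v\circ d$ by $\gamma$. Projecting each $w_\lambda$ to
the $\gamma$-eigenspace, we may assume that it multiplies $w$ by
$\gamma$ too. In terms of the usual action, $L$ multiplies
$w_\lambda$ by $\gamma-\lambda$.

{\it Step 2.} For $\lambda,\mu\in F$ the weight $\lambda+\mu-\gamma$
is negative on $\rho$. So $d$ vanishes on $A_F\otimes A_F$, and
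$w|_{A_F}$ is a tangent vector to $\Spec A_F$. Hence $w=yv$ on $A_F$
for some $y\in\g$, which we may take in the $\gamma$-eigenspace of
$L$. Subtracting $yv$, we achieve that $w_\lambda=0$ for all
$\lambda\in F$.

{\it Step 3.} An element $x\in\s$ annihilates $v$ and $v\circ d$. So
$xw$ solves the homogeneous equation, and $xw=c(x)v$ for a unique
$c(x)\in\g/\s$. By Step 2, $c(x)\in\s_F/\s$. Property (a) follows
from $[x,y]w=x(yw)-y(xw)$, and (b) follows from Step 1.

Let $\Supp(\gamma)\subset\Pi_\rho$. By (a) and (b), the
$\K\rho$-component of $c$ is an $[\fl,\fl]$-invariant map. If it is
nonzero, then $\gamma\in\Phi$ and this map is proportional to
$(e_\gamma,\cdot)\rho$. Hence $e_\gamma$ is an $L$-eigenvector. Also
$e_\gamma v$ vanishes on $A_F$, and $[e_{-\gamma},e_\gamma]$ is
nonzero in $\K\rho$. Subtracting a suitable multiple of $e_\gamma v$
from $w$ gives (c) and preserves the previous conditions.

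{\it Step 4.} All conditions on $(d,w)$ are linear, so we may choose
$w$, and hence $c$, linearly in $d$. If $c=0$, then $\fu^-$
annihilates the vector $w_\lambda$, whose weight is not the lowest
one. So $w=0$ and $v\circ d=0$, whence $d=0$ by equivariance.

Finally, let $\Supp(\gamma)\subset\Pi_\rho$ and $c\neq0$. Then
$c(x)=e_\beta$ for some $x\in\s$ and $\beta\in\Phi$. For
$\lambda\in\X^+\setminus F$ we get
$xw_\lambda=e_\beta v_\lambda\neq0$. So $w_\lambda\neq0$, which
proves the last claim.
\end{proof}

In the next two proofs $c$ is any nonzero map satisfying (a)--(c).

\begin{Lem}\label{Lem:in}
Suppose $\Supp(\gamma)\subset\Pi_\rho$. Then $\dim Z_\gamma=1$, and
$(\gamma,\cdot)|_\X$ is a positive multiple of $\rho$. The set
$\Supp(\gamma)\cap\Phi$ is nonempty. For each $\alpha$ in it,
$\gamma-\alpha\in\Phi$ and $\gamma-2\alpha$ is not a root.
\end{Lem}
\begin{proof}
The weight $\gamma$ is orthogonal to $F$, which gives the claim on
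$(\gamma,\cdot)$. It is also orthogonal to the roots of $L$, so its
support meets $\Phi$.

{\it Step 1.} We construct an invariant symmetric form on $\n^-$. For
$x\in\K e_{-\beta}$, $\beta\in\Phi$, put $|x|=(\beta,\gamma)>0$. The
subalgebra $\n^-+\K\gamma$ is orthogonal to $\s$. So for
$x,y\in\n^-$ and $z\in\n^-+\K\gamma$ property (a) gives
\begin{equation}\label{eq:form}
(c([x,y]),z)=(c(y),[z,x])+(c(x),[y,z]).
\end{equation}
Define a bilinear form on $\n^-$ by $\psi(x,y)=(c(x),y)/|x|$ for root
vectors $x,y$. By (b) and (c), $c(e_{-\beta})\neq0$ only if both
$\beta$ and $\gamma-\beta$ lie in $\Phi$. So $\psi\neq0$, and $\psi$
pairs $e_{-\beta}$ only with $e_{\beta-\gamma}$.

Take $z=\gamma$ in (\ref{eq:form}). The left hand side vanishes by
(c), so $|x|(c(y),x)=|y|(c(x),y)$. Thus $\psi$ is symmetric. Next
take root vectors $x,y,z\in\n^-$, and add $|z|\psi([x,y],z)$ to both
sides of (\ref{eq:form}):
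\begin{multline*}
(|x|+|y|+|z|)\,\psi([x,y],z)\\
=|x|\psi([y,z],x)+|y|\psi([z,x],y)+|z|\psi([x,y],z).
\end{multline*}
The right hand side is invariant under cyclic permutations. Therefore
$$\psi([x,y],z)=\psi(x,[y,z]).$$
This also holds for $y\in\fu^-\cap\fl$, because such $y$ commutes
with $c$ and with $\gamma$. So $\psi$ is invariant under
$\fu^-\cap\m$.

{\it Step 2.} Let $\alpha\in\Supp(\gamma)\cap\Phi$. The kernel of
$\psi$ is an ideal of $\fu^-\cap\m$. If it contains $e_{-\alpha}$,
then it contains $e_{-\beta}$ for all $\beta\in\Phi$ with
$\alpha\in\Supp(\beta)$. In every decomposition $\gamma=\beta+\beta'$
one of the summands involves $\alpha$, so $\psi=0$, which is false.

Hence $\gamma-\alpha\in\Phi$ and
$\psi(e_{-\alpha},e_{\alpha-\gamma})\neq0$. This number depends
linearly on $c$ and is nonzero for every $c\neq0$. So
$\dim Z_\gamma=1$.

Suppose $\gamma-2\alpha$ is a root. It is then a positive root of
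$M$, so $e_{\alpha-\gamma}=[y,e_{-\alpha}]$ for some
$y\in\fu^-\cap\m$. But symmetry and invariance give
$\psi(e_{-\alpha},[y,e_{-\alpha}])=0$, a contradiction.
\end{proof}

\begin{Lem}\label{Lem:out}
Suppose $\Supp(\gamma)\not\subset\Pi_\rho$. Then $\dim Z_\gamma=1$
and $\gamma=\alpha+\theta$, where $\alpha\in\Pi\setminus\Pi_\rho$ and
$\theta\in\Phi\cup\{0\}$. If $\Phi\neq\varnothing$, then
$\theta\neq0$ and the following assertions hold.
\begin{enumerate}
\item The set $R$ of roots in $\alpha+\Z\Pi_\rho$ is the set of
weights of a simple $M$-module with highest weight $\gamma$ and
lowest weight $\alpha$.
\item $R\subset\{\gamma\}\cup(\gamma-\Phi)$.
\item $\langle\rho,\gamma\rangle=1$, and $\beta^\vee|_\X=\rho$ for
all $\beta\in\Phi$.
\end{enumerate}
\end{Lem}
\begin{proof}
By (a) and (b), $c(e_{-\alpha})\neq0$ for some $\alpha\in\Pi$. By
(\ref{eq:quot}), $\theta=\gamma-\alpha$ lies in $\Phi\cup\{0\}$. So
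$\alpha$ is the only element of $\Supp(\gamma)\setminus\Pi_\rho$, and
it does not depend on $c$. The weight spaces of $\s_F/\s$ are lines,
whence $\dim Z_\gamma=1$.

Let $\Phi\neq\varnothing$. A simple root in $\Phi$ is acute with
$\gamma$ but not with $\alpha$, so $\theta\neq0$. By (b) and
(\ref{eq:quot}), $c$ vanishes on $\fu^-\cap\m$. By (a), it is then a
homomorphism of $\fu^-\cap\m$-modules. In particular,
$c([e_{-\theta},e_{-\alpha}])=e_{-\theta}\cdot c(e_{-\alpha})$ is a
nonzero multiple of $\theta^\vee|_\X\neq0$. So $\gamma$ is a root.
Now $\langle\theta^\vee,\gamma\rangle>0$, and
$\gamma-2\theta=\alpha-\theta$ is neither a root nor zero. Hence
$\langle\theta^\vee,\gamma\rangle=1$ and $\gamma=s_\theta\alpha$.

The $M$-module $\bigoplus_{\delta\in R}\K e_\delta$ is generated by
the lowest vector $e_\alpha$, so it is simple. Its extremal weight
$\gamma$ is dominant for $M$. This proves assertion 1.

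The dual module $W=\bigoplus_{\delta\in R}\K e_{-\delta}$ has the
lowest vector $e_{-\gamma}$, which lies in every nonzero
$\fu^-\cap\m$-submodule. Since $c(e_{-\gamma})\neq0$, the map $c$ is
injective on $W$. Comparing weights gives assertion 2.

For $\beta\in\Phi$ we have $s_\beta\gamma\in R$, so assertion 2
forces $\langle\beta^\vee,\gamma\rangle=1$. As
$\beta^\vee|_\X\in\Z_{>0}\rho$, assertion 3 follows.
\end{proof}

\begin{Lem}\label{Lem:only}
Let $\rho$ be an edge, $\sigma\in\Sigma$ and
$\Supp(\sigma)\subset\Pi_\rho$. Then $\sigma$ is the unique element
of $\Sigma$ positive on $\rho$.
\end{Lem}
\begin{proof}
The form $(\sigma,\cdot)$ is zero on $F$, nonnegative on $\X^+$ and
positive on $\sigma$. So $\langle\rho,\sigma\rangle>0$, and Lemma
\ref{Lem:in} applies to $\sigma$. Choose
$\alpha\in\Supp(\sigma)\cap\Phi$. Suppose that
$\gamma\in\Sigma\setminus\{\sigma\}$ is also positive on $\rho$. We
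show that $\sigma-2\alpha$ is a root, contrary to Lemma \ref{Lem:in}.

{\it Case 1.} $\Supp(\gamma)\subset\Pi_\rho$. By Lemma \ref{Lem:in},
$\gamma=t\sigma$ with $t>0$, and by symmetry we may assume $t>1$.
Both $\beta=\sigma-\alpha$ and $\gamma-\alpha$ lie in $\Phi$. The
root $\gamma-\alpha$ is higher than $\beta$, so it differs from
$\alpha$. As $\gamma-2\alpha$ is not a root, we get
$\langle\alpha^\vee,\gamma-\alpha\rangle\leqslant0$. Thus
$0<\langle\alpha^\vee,\sigma\rangle<\langle\alpha^\vee,\gamma\rangle
\leqslant2$. It follows that $\gamma=2\sigma$ and
$\sigma=s_\alpha\beta$.

The distinct roots $\sigma,\beta$ have equal length, and they are
acute because $\beta\in\Phi$. So $\langle\beta^\vee,\sigma\rangle=1$.
Then $s_\beta$ maps the root $\gamma-\alpha=\sigma+\beta$ to
$\sigma-2\beta=-(\sigma-2\alpha)$.

{\it Case 2.} $\Supp(\gamma)\not\subset\Pi_\rho$. Apply Lemma
\ref{Lem:out} to $\gamma$. Choose $\mu\in F$ so deep in the relative
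interior that $\lambda=\gamma+\mu$ lies in $\X^+$. By Lemma
\ref{Lem:c}, $\lambda-\sigma$ is a weight of $V(\lambda)$. Since
$\Supp(\sigma)\subset\Pi_\rho$, it is a weight of the simple
$M$-module generated by $f_\lambda$. But $\mu$ is a character of $M$,
so $\gamma-\sigma\in R$. Hence $\sigma\in\Phi$ and
$\sigma^\vee|_\X=\rho=\alpha^\vee|_\X$. Therefore
$\langle\alpha^\vee,\sigma\rangle=2$, and
$\sigma-2\alpha=s_\alpha\sigma$ is a root.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:aux}]
Lemmas \ref{Lem:in} and \ref{Lem:out} give assertions 1 and 4. They
also show that each element of $\Sigma$ is a sum of at most two
roots, so $\Sigma$ is finite. Below $\rho$ is an edge positive on
$\gamma$.

In assertion 5 we have $\alpha\notin\Pi_\rho$, because $\gamma$ is
dominant for $M$. So $\gamma=\alpha+\theta$ is a root as in Lemma
\ref{Lem:out}, and $\langle\alpha^\vee,\theta\rangle\leqslant-3$.
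This happens only in type $G_2$.

Suppose assertion 2 fails. Then some $\sigma\neq\gamma$ occurring in
the combination satisfies $\langle\rho,\sigma\rangle>0$ and
$\Supp(\sigma)\subset\Supp(\gamma)$. By Lemma \ref{Lem:only}, both
weights fall under Lemma \ref{Lem:out}, necessarily with the same
$\alpha$. If $\Phi=\varnothing$, both equal $\alpha$. Otherwise
$\langle\rho,\gamma-\sigma\rangle=0$, so the element
$\gamma-\sigma\in\Z\Pi_\rho$ is orthogonal to $\Pi_\rho$. In either
case $\gamma=\sigma$, a contradiction.

It remains to prove assertion 3. Distinct simple roots are not acute,
so suppose that neither $\gamma$ nor $\sigma$ is simple. If
$\Supp(\gamma)\subset\Pi_\rho$, then $\langle\rho,\sigma\rangle>0$ by
Lemma \ref{Lem:in}, which contradicts Lemma \ref{Lem:only}. So
$\gamma$ is a root as in Lemma \ref{Lem:out}. By symmetry, $\sigma$
is a root too. Then $\gamma-\sigma$ is a root, and we may assume that
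it is positive.

By Lemma \ref{Lem:only}, $\Supp(\sigma)\not\subset\Pi_\rho$, so
$\sigma\in R$. Thus $\sigma=\gamma-\beta=s_\beta\gamma$ for some
$\beta\in\Phi$, and
$\langle\rho,\sigma\rangle=\langle\beta^\vee,\sigma\rangle=-1$. So
$\sigma$ is an extremal weight in $R$ that is antidominant for $M$.
Hence it is the lowest weight $\alpha\in\Pi$, a contradiction.
\end{proof}

\section{Reductions}\label{S:reductions}
In this section $X$ is a smooth affine spherical variety with weight
monoid $\X^+$. Both reductions have counterparts in Sections 5 and 6
of \cite{Lo1}. There the fibration over a flag variety is found with
the help of Kr\"amer's list. Here it is given by a linear system.

\begin{Lem}\label{Lem:loc}
For $\mu\in\X^+$, the $G_\mu$-variety $X(\mu)$ is smooth, affine and
spherical. Its weight monoid is $\X^++\Z\mu$, and
$\Sigma_{X(\mu)}=\{\sigma\in\Sigma_X\mid(\sigma,\mu)=0\}$.
\end{Lem}
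\begin{proof}
By Proposition \ref{Prop:local}, $X(\mu)$ is smooth and irreducible,
and $\K[X(\mu)]=\K[X]^{\Rad_u(Q)}[f_\mu^{-1}]$. The algebra
$\K[X]^{\Rad_u(Q)}$ is the sum of the simple $G_\mu$-modules
$V'(\lambda)$ generated by the $f_\lambda$, $\lambda\in\X^+$. This
gives sphericity and the weight monoid. Inverting the
$G_\mu$-eigenvector $f_\mu$ does not change the tails.

An element $\gamma\in\Z_{\geqslant0}\Pi$ is a sum of roots of $G_\mu$
iff $(\gamma,\mu)=0$. For such $\gamma$, the $G$-highest vectors of
weight $\lambda+\nu-\gamma$ in $V(\lambda)\otimes V(\nu)$ are exactly
the $G_\mu$-highest vectors of that weight in
$V'(\lambda)\otimes V'(\nu)$. So the tails of $X(\mu)$ are the tails
of $X$ orthogonal to $\mu$. Since $(\cdot,\mu)$ is nonnegative on all
tails, the last claim follows.
\end{proof}

\begin{Lem}\label{Lem:fib}
Suppose $\alpha\in\Pi$ moves a $B$-divisor $D$ such that $\varphi_D$
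lies on no extremal ray of $\CC$. Let $Q\supset B$ and $Q^-$ be the
opposite parabolic subgroups whose common Levi subgroup $M$ has
simple roots $\Pi\setminus\{\alpha\}$. Then there is a $G$-morphism
$\pi:X\to G/Q^-$ whose fiber $Y=\pi^{-1}(eQ^-)$ is a smooth affine
spherical $M$-variety with weight monoid $\X^+$. Moreover, the
$M$-variety $Y$ determines the $G$-variety $X$.
\end{Lem}
\begin{proof}
{\it Step 1.} The inequality given by $D$ in (\ref{eq:monoid}) is
redundant. So every $B$-eigenvector in $\K[X\setminus D]$ is regular
on $X$. After passing to a finite cover of $G$, the line bundle
$\OO(D)$ has a $G$-linearization (\cite{KKLV}, Proposition 2.4 and
the remark after it). Its canonical section $s$ is a $B$-eigenvector,
say of weight $\omega$. Hence the highest vectors of
$H^0(X,\OO(kD))$, $k\geqslant1$, are the $f_\lambda s^k$ with
$\lambda\in\X^+$.

Let $E\cong V(\omega)$ be the span of $Gs$. Taking $k=1$, we see that
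$E$ generates the $\K[X]$-module $H^0(X,\OO(D))$. As $X$ is affine,
$E$ has no base points. So it defines a morphism
$\pi:X\to\mathbb P(E^*)$.

{\it Step 2.} Suppose $f_\lambda s^k$ lies in the image of $S^kE$.
Then $\lambda$ is dominant and $-\lambda\in\Z_{\geqslant0}\Pi$, so
$\lambda=0$. Thus all components of $S^kE$ other than $V(k\omega)$
map to zero. These components form the ideal of the closed orbit in
$\mathbb P(E^*)$, so $\pi$ maps $X$ onto this flag variety.

The zero set of $s$ on the flag variety is the complement of the open
$B$-orbit. It has one component for each simple root nonorthogonal to
$\omega$. Its preimage $D$ is irreducible and is moved by $\alpha$,
so $\alpha$ is the only such root. Hence the flag variety is $G/Q^-$,
and $X\setminus D\cong\Rad_u(Q)\times Y$. So the affine variety $Y$
is smooth and irreducible, and
$\K[Y]^{U\cap M}=\K[X\setminus D]^U=\K[X]^U$.

{\it Step 3.} The closed $G$-orbit meets $Y$ at some point $x$. The
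reductive group $H=G_x\subset Q^-$ is conjugate in $Q^-$ to a
subgroup of $M$, so we may assume $H\subset M$. Then $Mx$ is closed
in $Gx$, and so it is the closed $M$-orbit of $Y$. For every point
$y$ of this orbit, $G_y=M_y$ and $T_yX\cong T_yY\oplus\g/\q^-$ as
$M_y$-modules. By Proposition \ref{Prop:slice}, these data determine
$X$.
\end{proof}

\section{Smooth varieties}\label{S:smooth}
In this section we prove Theorem \ref{Thm:2}. We begin with the
weights that Lemma \ref{Lem:loc} cannot detect. Their name is
borrowed from a related notion in \cite{Lo1}.

\begin{defi}
An element $\sigma\in\Sigma$ is {\it hidden} if $(\sigma,\mu)>0$ for
all $\mu\in\X^+\setminus-\X^+$.
\end{defi}

\begin{Lem}\label{Lem:module}
Let $X=G*_HV$ be a smooth affine spherical variety with
$(G,G)\subset H$. Then no element of $\Sigma_X$ is hidden.
\end{Lem}
\begin{proof}
Suppose $\sigma\in\Sigma_X$ is hidden. Dilation of the fibers gives a
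$G$-stable nonnegative grading of $\K[X]$. The degree of $V(\lambda)$
extends to a linear function on $\X$ that vanishes on all tails. The
part of degree zero is $\K[G/H]$, and its weights are orthogonal to
all roots. So $\sigma\notin\X^+$. By (\ref{eq:monoid}), there is a
$B$-divisor $D$ with $\langle\varphi_D,\sigma\rangle<0$.

Being a vector bundle over the torus $G/H$, the variety $X$ is
factorial. So every $B$-divisor is the divisor of some $f_\lambda$.
Hence the vectors attached to the $B$-divisors are linearly
independent, and each of them spans an extremal ray of $\CC$. Let $D$
be the divisor of $f_\mu$. Then $(\sigma,\mu)>0$, so
$\langle\alpha^\vee,\mu\rangle>0$ for some $\alpha\in\Supp(\sigma)$.
By Proposition \ref{Prop:colors}, $\alpha$ moves $D$.

We claim that $\langle\alpha^\vee,\sigma\rangle<0$. Otherwise we are
in case 2 of Proposition \ref{Prop:colors}, and
$\langle\varphi_{D'},\sigma\rangle>0$. Since
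$\langle\varphi_D,\alpha\rangle=1$, we have $\sigma\neq\alpha$, so
$\sigma\notin\Pi$. By assertion 4 of Theorem \ref{Thm:aux},
$\varphi_{D'}$ is a positive multiple of a simple coroot. This coroot
is positive on $\alpha$, so it is
$\alpha^\vee=\varphi_D+\varphi_{D'}$. This contradicts linear
independence.

By assertion 5 of Theorem \ref{Thm:aux}, $\sigma$ is a root of a
simple normal subgroup $G'\subset G$ of type $G_2$. Here $V\neq0$,
because $D$ exists. Every $G'$-module is orthogonal, so
$(S^2V^*)^{G'}\neq0$. The sections of $G*_H(S^2V^*)^{G'}$ form a
nonzero $G$-submodule of $\K[X]^{G'}$ of degree $2$. Any of its
highest weights lies in $\X^+\setminus-\X^+$ and is orthogonal to
$\sigma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:2}]
We argue by induction on $\dim G+\dim\CC$. Suppose that $X_1,X_2$ are
not isomorphic.

{\it Step 1.} We show that $(\gamma,\sigma)\leqslant0$ for all
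distinct $\gamma,\sigma\in\Sigma$. Otherwise, by assertion 3 of
Theorem \ref{Thm:aux}, there are $\alpha\in\Sigma\cap\Pi$ and
$\sigma\in\Sigma\setminus\Pi$ with
$\langle\alpha^\vee,\sigma\rangle>0$. By Proposition
\ref{Prop:colors}, each $X_i$ has a $B$-divisor $D_i$ moved by
$\alpha$ such that $\varphi_{D_i}$ is positive on both $\sigma$ and
$\alpha$. By assertion 4 of Theorem \ref{Thm:aux}, no edge is
positive on both. So Lemma \ref{Lem:fib} applies to $X_1$ and $X_2$
with the same $M\neq G$. The two fibers are isomorphic by induction,
and so $X_1\cong^GX_2$, a contradiction.

{\it Step 2.} By Corollary \ref{Cor:rigid}, there are
$\sigma_1\in\Sigma_{X_1}\setminus\Sigma_{X_2}$ and
$\sigma_2\in\Sigma_{X_2}\setminus\Sigma_{X_1}$. Let
$\mu\in\X^+\setminus-\X^+$. The cone dual to $\X^++\Z\mu$ is a proper
face of $\CC$. By Lemma \ref{Lem:loc} and induction,
$X_1(\mu)\cong^{G_\mu}X_2(\mu)$. By the same lemma, neither
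$\sigma_1$ nor $\sigma_2$ is orthogonal to $\mu$. So both are hidden.

{\it Step 3.} Write $X_2=G*_HV$ as in Proposition \ref{Prop:slice}.
Since $\sigma_2$ is hidden, Lemma \ref{Lem:module} gives
$(G,G)\not\subset H$. So the subalgebra $\K[G/H]\subset\K[X_2]$
contains a module $V(\lambda)$ of dimension greater than $1$. As $H$
is reductive, there are $H$-fixed vectors $\xi\in V(\lambda)^*$ and
$u\in V(\lambda)$ with $\langle\xi,u\rangle=1$. Choose dual bases
$u_j,\xi_j$ of $V(\lambda),V(\lambda)^*$. The identity
$$\sum_j\langle g\xi,u_j\rangle\langle\xi_j,gu\rangle=1,\quad g\in G,$$
shows that $1\in V(\lambda)V(\lambda^*)$ in $\K[X_2]$. So
$\tau=\lambda+\lambda^*$ is a tail of $X_2$. It lies in $\X^+$, and
not in $-\X^+$, because it is positive on some simple coroot.

Since $\sigma_1$ is hidden, $(\sigma_1,\tau)>0$. On the other hand,
$\tau$ is a sum of elements of $\Sigma_{X_2}$, all different from
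$\sigma_1$. So $(\sigma_1,\tau)\leqslant0$ by Step 1. This
contradiction completes the proof.
\end{proof}

\end{document}
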